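\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^+(\R)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wst}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[Measure-valued solutions by a change of variables]{Radon measure-valued solutions of scalar conservation laws by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scalar conservation laws, Radon measure-valued solutions, entropy inequalities, Lagrangian coordinates, uniqueness.}

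\begin{document}

\begin{abstract}
We consider the equation $u_t+[\varphi(u)]_x=0$ on the line, with a Lipschitz flux and a finite nonnegative Radon measure as initial datum. We give a short proof of the existence and uniqueness theorems of Bertsch, Smarrazzo, Terracina and Tesei. In the coordinate $y=x+u((-\infty,x])$ the measure $u$ becomes a function $w$ with values in $[0,1]$, which solves another scalar conservation law. Existence and uniqueness both follow from the $L^1$-contraction property for $w$. The proof needs no nondegeneracy of the flux for existence, and no restriction on the singular part of the datum for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\tag{$P$}
\begin{cases}
u_t+[\varphi(u)]_x=0&\text{in }S:=\R\times(0,T),\\
u=u_0&\text{in }\R\times\{0\},
\end{cases}
\end{equation}
where $u_0$ is a finite nonnegative Radon measure and the flux satisfies
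\begin{equation}\tag{$H_1$}
\varphi\text{ is Lipschitz on }[0,\infty),\quad \varphi(0)=0,\quad C_\varphi:=\lim_{u\to\infty}\frac{\varphi(u)}{u}\ \text{ exists}.
\end{equation}

For the superlinear flux $u^p$, $p>1$, the solution is a function at all positive times \cite{LP}. Under $(H_1)$ a Dirac mass may survive. Demengel and Serre \cite{DS} proposed a weak formulation for this situation, and noticed that entropy inequalities do not select a unique solution. The theory was developed by Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT1}, whose main results are as follows.

\smallskip
\noindent$(a)$ \emph{Existence} \cite[Theorem 3.2]{BSTT1}. The solutions with regularized data accumulate at a solution of $(P)$, which satisfies the entropy inequalities in the sense of Young measures. It is an entropy solution if $\varphi$ is $C^1$ and satisfies a local strict convexity or concavity condition.

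\smallskip
\noindent$(b)$ \emph{Uniqueness} \cite[Theorems 3.11, 3.12]{BSTT1}. Let $\varphi(u)-C_\varphi u$ be bounded and monotone, and let the singular part of $u_0$ consist of finitely many Dirac masses. At most one entropy solution is strongly continuous at $t=0$ and has a density which blows up on the appropriate side of each Dirac mass. Under a quantitative convexity or concavity assumption, exactly one entropy solution has this blow-up property.

\smallskip
\noindent They also estimate the \emph{waiting time} after which the solution is a bounded function \cite[Theorem 3.8]{BSTT1}.

Their proof of $(a)$ combines viscous approximation, the biting lemma, the div-curl lemma and an analysis of the support of the Young measure. Their proof of $(b)$ uses estimates of Aronson--B\'enilan type, strong continuity in time, and a comparison between consecutive Dirac masses which is restarted whenever one of them vanishes. The sequels \cite{BSTT2,BSTT3} treat bounded nonconvex fluxes and signed data by gluing solutions of boundary value problems. They too require a locally finite sum of Dirac masses, and general singular parts are listed as an open case in \cite{BSTT2}.

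We obtain $(a)$ and $(b)$ from a single computation. For a smooth solution set
\begin{equation}\label{formal}
y:=x+\int_{-\infty}^xu(z,t)\,dz,\qquad w:=\frac{u}{1+u},\qquad g(w):=\frac{\varphi(u)}{1+u}.
\end{equation}
Then $dy=(1+u)\,dx-\varphi(u)\,dt$, that is, $dx=(1-w)\,dy+g(w)\,dt$, and so
\begin{equation}\tag{$Q$}
w_t+[g(w)]_y=0.
\end{equation}
The coordinate $y$ makes sense for every measure. A Dirac mass becomes an interval on which $w=1$, and $(H_1)$ makes $g$ continuous on $[0,1]$. We show that regularized data converge \emph{strongly} in the new variables, and that an entropy solution with the blow-up property becomes a Kru\v zkov solution of $(Q)$. By the $L^1$-contraction for $(Q)$, the approximate solutions form a Cauchy sequence, and every solution with the blow-up property is its limit.

For example, let $\varphi(u)=u/(1+u)$ and $u_0=\delta_0$. Then $g(w)=w(1-w)$ and $w(\cdot,0)=\chi_{(0,1)}$. A rarefaction wave issues from $y=1$ and leaves $w=1$ on $(0,1-t)$. Thus the singular part of $u$ is $(1-t)^+\delta_0$, as found in \cite[Proposition 1.1]{BSTT1}.

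The resulting statements are stronger than $(a)$ and $(b)$. Under $(H_1)$ alone the whole approximating sequence converges to an entropy solution, and the uniqueness criterion holds for every $u_0$. For $C^2$ fluxes with $\varphi''\neq0$, Oleinik's inequality gives the blow-up property and the upper bound for the waiting time in a few lines. No result of \cite{BSTT1} is used.

The transformation \eqref{formal} is not new. It is the Euler--Lagrange change of variables for the density $1+u$. Its compatibility with entropy conditions goes back to Wagner \cite{W}, who also allowed the specific volume to be a measure at vacuum; see also \cite{P}. It is also the macroscopic form of the map between zero-range and exclusion processes \cite{Ki}, which is applied to bounded entropy solutions, for particular fluxes, in \cite{ESZ,DX}. The blow-up condition is due to \cite{BSTT1}, and the entropies $(k-u)^+$ are used at the singular set in \cite{BSTT2}. What we add is the use of \eqref{formal} as a complete metric for $(P)$, and the one-sided mollification which justifies the transformation across the singular set (Proposition \ref{transfer}).

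Section \ref{pre} fixes notation and recalls the two classical theorems we need, and Section \ref{main} states the results. The change of variables is studied in Section \ref{change}. Existence, regularity and uniqueness are deduced in Sections \ref{sex}--\ref{sun}.

\section{Preliminaries}\label{pre}

\subsection{Radon measures}
Let $\M$ be the set of finite nonnegative Radon measures on $\R$. We write $\|\mu\|:=\mu(\R)$ and $\langle\mu,\rho\rangle:=\int\rho\,d\mu$, and $\mu=\mu_r\,dx+\mu_s$ is the Lebesgue decomposition. Weak* convergence is tested against continuous functions with compact support.

The space $L^\infty(0,T;\M)$ consists of the weakly* measurable families $u(\cdot,t)\in\M$ with essentially bounded mass. Such a family is identified with the measure $u(\cdot,t)\,dt$ on $S$. Its density $u_r\in L^1(S)$ and its singular part $u_s$ agree, for a.e.~$t$, with those of $u(\cdot,t)$.

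Let $\HH$ be the set of $h\in C([0,\infty))$ for which $C_h:=\lim_{u\to\infty}h(u)/u$ exists and is finite. For $h\in\HH$ we define, as in \cite{GS}, the locally finite measure
\[
h(\mu):=h(\mu_r)\,dx+C_h\,\mu_s .
\]
We also define $\hat h\in C([0,1])$ by
\[
\hat h\Big(\frac u{1+u}\Big):=\frac{h(u)}{1+u}\quad(u\ge0),\qquad \hat h(1):=C_h .
\]
Thus the flux in $(Q)$ is $g=\hat\varphi$.

\subsection{Bounded entropy solutions}
Let $g\in C([0,1])$. A measurable function $w:S\to[0,1]$ is a \emph{Kru\v zkov solution} of $(Q)$ with datum $w_0:\R\to[0,1]$ if
\begin{equation}\label{kru}
\iint_S\big\{|w-\kappa|\,\psi_t+\sgn(w-\kappa)[g(w)-g(\kappa)]\,\psi_y\big\}\,dydt+\int_\R|w_0-\kappa|\,\psi(y,0)\,dy\ge0
\end{equation}
for all $\kappa\in[0,1]$ and all nonnegative $\psi\in C^1_c(\R\times[0,T))$.

\begin{theorem}[\cite{K,KP,BK}]\label{contr}
Kru\v zkov solutions $w,\tilde w$ of $(Q)$ with data $w_0,\tilde w_0$ satisfy
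\[
\|w(\cdot,t)-\tilde w(\cdot,t)\|_{L^1(\R)}\le\|w_0-\tilde w_0\|_{L^1(\R)}\quad\text{for a.e. }t\in(0,T).
\]
\end{theorem}

We only need the case $|g(s)|\le Ms$ and $w,\tilde w\in L^1(S)$, where Kru\v zkov's original argument suffices. Indeed, doubling of variables uses only the continuity of $g$, and the spatial cut-off can be removed because $g(w),g(\tilde w)\in L^1(S)$.

The second result is Oleinik's one-sided inequality (see \cite{H} or \cite[Section 11.2]{Da}). It is used only in Section \ref{sreg}.

\begin{theorem}\label{ole}
Let $\varphi\in C^2([0,\infty))$ with $\varphi''<0$, and let $v\ge0$ be a bounded entropy solution of $v_t+[\varphi(v)]_x=0$ in $S$. For a.e.~$t$, the function $x\mapsto x-t\varphi'(v(x,t))$ is nondecreasing outside a null set.
\end{theorem}

\section{Main results}\label{main}

From now on $u_0\in\M$ is arbitrary and $(H_1)$ holds.

\subsection{Definition of solution}
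An \emph{entropy pair} is a pair of Lipschitz functions $E,F\in\HH$ with $E$ convex and $F'=E'\varphi'$ a.e. The following is \cite[Definition 3.2]{BSTT1} in our notation.

\begin{definition}
A measure $u\in L^\infty(0,T;\M)$ is a \emph{solution} of $(P)$ if
\begin{equation}\label{weak}
\int_0^T\big\{\langle u,\zeta_t\rangle+\langle\varphi(u),\zeta_x\rangle\big\}\,dt+\langle u_0,\zeta(\cdot,0)\rangle=0
\end{equation}
for all $\zeta\in C^1_c(\R\times[0,T))$. It is an \emph{entropy solution} if moreover
\begin{equation}\label{ent}
\int_0^T\big\{\langle E(u),\zeta_t\rangle+\langle F(u),\zeta_x\rangle\big\}\,dt+\langle E(u_0),\zeta(\cdot,0)\rangle\ge0
\end{equation}
for all such $\zeta\ge0$ and all entropy pairs $(E,F)$.
\end{definition}

A cut-off in time shows that one may equally use test functions which merely vanish at $t=T$. Entropy solutions \emph{in the sense of Young measures} \cite[Definition 3.1]{BSTT1} are defined by replacing $\varphi(u_r)$, $E(u_r)$, $F(u_r)$ with their averages under probability measures $\tau_{(x,t)}$ on $[0,\infty)$ with barycenter $u_r(x,t)$. Every entropy solution is one, with $\tau=\delta_{u_r}$.

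\subsection{Existence}
Let $u_{0n}\in L^1(\R)\cap L^\infty(\R)$ be any sequence such that
\begin{equation}\label{data}
u_{0n}\ge0,\qquad\|u_{0n}\|_{L^1(\R)}\le\|u_0\|,\qquad u_{0n}\wst u_0,\qquad u_{0n}\to u_{0r}\ \text{ a.e.}
\end{equation}
Mollifications of $u_0$ are an example, and so are the sequences used in \cite{BSTT1}. Let $u_n$ be the classical bounded entropy solution with datum $u_{0n}$ \cite{K,Da}. It is nonnegative and satisfies $\|u_n(\cdot,t)\|_{L^1(\R)}\le\|u_0\|$.

\begin{theorem}\label{exi}
Problem $(P)$ has an entropy solution $u$, independent of the choice of $\{u_{0n}\}$, such that for a.e.~$t\in(0,T)$
\begin{equation}\label{conv}
h(u_n(\cdot,t))\wst h(u(\cdot,t))\quad\text{for all }h\in\HH.
\end{equation}
Moreover, $u_n\wst u$ in $S$ and $u_n\to u_r$ locally in measure, so that the Young measure generated by $\{u_n\}$ is $\delta_{u_r}$.
\end{theorem}

This contains both parts of \cite[Theorem 3.2]{BSTT1}. We call $u$ the \emph{constructed solution}.

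\subsection{Waiting time and regularity}
The blow-up conditions of \cite{BSTT1}, written there in the frame moving with speed $C_\varphi$, are
\begin{equation}\tag{$B_\pm$}
\esslim_{x\to x_0^\pm}u_r(x,t)=\infty\quad\text{for a.e. $t\in(0,T)$ and all $x_0\in\supp u_s(\cdot,t)$}.
\end{equation}
Both hold trivially if $u_s=0$. The \emph{waiting time} $t_0$ of a solution is the infimum of those $\sigma\in(0,T]$ such that $u_s(\cdot,t)=0$ and $u_r(\cdot,t)\in L^\infty(\R)$ for a.e.~$t\in(\sigma,T)$. Set $\tilde\varphi(u):=\varphi(u)-C_\varphi u$, and consider the assumption
\begin{equation}\tag{$H_2$}
\varphi\in C^2([0,\infty)),\qquad\varphi''(u)\ne0\quad\text{for all }u\ge0 .
\end{equation}

\begin{theorem}\label{reg}
$(i)$ Under $(H_2)$ the constructed solution satisfies $(B_+)$ if $\varphi''<0$, and $(B_-)$ if $\varphi''>0$.

\noindent$(ii)$ Under $(H_2)$ its waiting time satisfies $t_0\le\|u_0\|/\gamma$, where $\gamma:=\sup|\tilde\varphi|$. In particular, $t_0=0$ if $\tilde\varphi$ is unbounded.

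\noindent$(iii)$ If $\omega:=\sup\tilde\varphi-\inf\tilde\varphi<\infty$ and $u_0(\{x_0\})>0$, then every solution of $(P)$ has $t_0\ge\min\{T,u_0(\{x_0\})/\omega\}$.
\end{theorem}

\begin{remark}
The assumption $(H_2')$ of \cite{BSTT1} is $\tilde\varphi''(H\tilde\varphi+K)\le-(\tilde\varphi')^2<0$ for some $H\ge-1$ and $K\in\R$. It implies $(H_2)$ and, if $\gamma<\infty$, also $H\gamma+|K|\ge0$. Hence $(ii)$ implies the bound $t_0\le(H+1)\|u_0\|/(\gamma-|K|)$ of \cite[Theorem 3.8]{BSTT1}. An earlier upper bound is in \cite[Proposition 2.1]{DS}.

Part $(iii)$ is included for completeness, and the mass balance which proves it is that of \cite{BSTT1}. It is stated there with $\sup|\tilde\varphi|$ in place of $\omega$. The two agree unless $\tilde\varphi$ changes sign, in which case the oscillation is needed, since an atom can lose mass on both sides.
\end{remark}

\subsection{Uniqueness}

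\begin{theorem}\label{uni}
An entropy solution of $(P)$ which satisfies $(B_+)$ or $(B_-)$ coincides with the constructed solution. If $(H_2)$ holds, there is exactly one such entropy solution. It satisfies $(B_+)$ if $\varphi'>C_\varphi$, and $(B_-)$ if $\varphi'<C_\varphi$.
\end{theorem}

This contains \cite[Theorems 3.11, 3.12]{BSTT1}. We do not assume that $\tilde\varphi$ is bounded or that the solution is strongly continuous at $t=0$, and $u_{0s}$ may have infinitely many atoms or a Cantor part.

\begin{remark}\label{gal}
The substitution $x\mapsto x-C_\varphi t$ replaces $\varphi$ by $\tilde\varphi$ and each entropy pair $(E,F)$ by $(E,F-C_\varphi E)$. It preserves all the statements above. \emph{In the proofs we therefore assume that $C_\varphi=0$.}
\end{remark}

\section{The change of variables}\label{change}

For $\mu\in\M$ set
\[
Y_\mu(x):=x+\mu((-\infty,x]),\qquad X_\mu(y):=\min\{x\in\R\,|\,Y_\mu(x)\ge y\}.
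\]
The function $Y_\mu$ is right continuous and $Y_\mu(x)-x$ is nondecreasing. Hence $X_\mu$ is nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{inv}
X_\mu(y)\le x\iff y\le Y_\mu(x),\qquad X_\mu(Y_\mu(x))=x .
\end{equation}
We define $w_\mu:=1-X_\mu'$, a function with values in $[0,1]$. Since $0\le y-X_\mu(y)\le\mu((-\infty,y])$, we have
\begin{equation}\label{Xw}
X_\mu(y)=y-\int_{-\infty}^yw_\mu(z)\,dz .
\end{equation}

\begin{lem}\label{dict}
The map $\mu\mapsto w_\mu$ is a bijection of $\M$ onto the closed set $\mathcal W:=\{w\in L^1(\R)\,|\,0\le w\le1\}$, and $\|w_\mu\|_{L^1(\R)}=\|\mu\|$. If $h\in\HH$ and $\rho$ is a bounded Borel function with bounded support, then
\begin{equation}\label{f1}
\langle h(\mu),\rho\rangle=\int_\R\hat h(w_\mu)\,\rho(X_\mu)\,dy .
\end{equation}
If moreover $C_h=0$ and $\psi\in C_c(\R)$, then
\begin{equation}\label{f2}
\int_\R h(\mu_r)\,\psi(Y_\mu)\,dx=\int_\R\hat h(w_\mu)\,\psi\,dy .
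\end{equation}
\end{lem}

\begin{proof}
We drop the subscript $\mu$. By \eqref{inv}, $X^{-1}((a,b])=(Y(a),Y(b)]$. This interval has length $b-a+\mu((a,b])$, and the integral of $1-w=X'$ over it is $b-a$. Thus $X$ pushes $dy$ forward to $dx+\mu$, $(1-w)\,dy$ to $dx$, and $w\,dy$ to $\mu$. In particular $\|w\|_{L^1(\R)}=\|\mu\|$, and by \eqref{Xw} $w$ determines $\mu$.

Conversely, given $w\in\mathcal W$, define $X$ by \eqref{Xw} and let $\mu$ be the image of $w\,dy$ under $X$. For $x\in\R$ let $\bar y$ be the largest solution of $X(\bar y)=x$. Then $\mu((-\infty,x])=\int_{-\infty}^{\bar y}w=\bar y-x$, so $\bar y=Y_\mu(x)$. By \eqref{inv}, $X=X_\mu$, and hence $w=w_\mu$.

Let $N$ be a Borel null set which carries $\mu_s$ and outside which $Y'=1+\mu_r$. Since $\int_{X^{-1}(N)}(1-w)\,dy=|N|=0$, we have $w=1$ a.e.~in $X^{-1}(N)$. If $X(y)\notin N$, then $Y$ is continuous at $X(y)$, so $Y(X(y))=y$. For a.e.~such $y$, differentiating $X\circ Y=\mathrm{id}$ at $X(y)$ gives $(1-w(y))(1+\mu_r(X(y)))=1$. Therefore
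\[
\hat h(w)=C_h\ \text{ a.e.~in }X^{-1}(N),\qquad \hat h(w)=\frac{h(\mu_r(X))}{1+\mu_r(X)}\ \text{ a.e.~elsewhere}.
\]
This gives \eqref{f1}, because $X$ pushes $dy$ forward to $(1+\mu_r)\,dx+\mu_s$. For \eqref{f2} take $\rho=\psi\circ Y$. Then $\rho(X(y))=\psi(y)$ outside $X^{-1}(N)$, while $\hat h(w)=0$ a.e.~in $X^{-1}(N)$.
\end{proof}

The next lemma is akin to Reshetnyak's continuity theorem \cite{R}.

\begin{lem}\label{cont}
$(i)$ If $w_{\mu_n}\to w_\mu$ in $L^1(\R)$, then $h(\mu_n)\wst h(\mu)$ for all $h\in\HH$.

\noindent$(ii)$ If \eqref{data} holds, then $w_{u_{0n}}\to w_{u_0}$ in $L^1(\R)$.
\end{lem}

\begin{proof}
$(i)$ By \eqref{Xw}, $X_{\mu_n}\to X_\mu$ uniformly. Also $\hat h(w_{\mu_n})\to\hat h(w_\mu)$ boundedly and in measure. So we can pass to the limit in \eqref{f1} for $\rho\in C_c(\R)$.

$(ii)$ Write $w_{0n}:=w_{u_{0n}}$ and $w_0:=w_{u_0}$. Weak* convergence and the bound $\|u_{0n}\|\le\|u_0\|$ imply that $Y_{u_{0n}}\to Y_{u_0}$ outside the atoms of $u_0$. By \eqref{f2} with $h=1$, it follows that $w_{0n}\to w_0$ in distributions.

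Now let $h(u)=u/(1+u)$, so that $\hat h(s)=s-s^2$. Letting $\rho\uparrow1$ in \eqref{f1} gives
\[
\int_\R w_\mu^2\,dy=\|\mu\|-\int_\R\frac{\mu_r}{1+\mu_r}\,dx\qquad\text{for every }\mu\in\M .
\]
By \eqref{data} and Fatou's lemma, $\limsup_n\|w_{0n}\|_{L^2}\le\|w_0\|_{L^2}$. Hence $w_{0n}\to w_0$ in $L^2(\R)$, and so in measure. Finally, since $\int w_{0n}\le\int w_0$, dominated convergence yields
\[
\int_\R|w_{0n}-w_0|\,dy\le2\int_\R(w_0-w_{0n})^+\,dy\to0 .\qedhere
\]
\end{proof}

We come to the main step.

\begin{prop}\label{transfer}
Let $u$ be an entropy solution of $(P)$ which satisfies $(B_+)$ or $(B_-)$. Then $w(\cdot,t):=w_{u(\cdot,t)}$ is a Kru\v zkov solution of $(Q)$ with $g=\hat\varphi$ and datum $w_0:=w_{u_0}$.
\end{prop}

\begin{proof}
Write $Y(\cdot,t):=Y_{u(\cdot,t)}$ and $Y_0:=Y_{u_0}$. The function $X_{u(\cdot,t)}(y)$ is continuous in $y$ and, by \eqref{inv}, measurable in $t$. Thus $w$ is measurable on $S$.

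Assume $(B_+)$. Let $\theta\in C^\infty_c(0,1)$ be a probability density and set $\theta_\ep(z):=\ep^{-1}\theta(z/\ep)$. Under $(B_-)$ the proof is the same, with $\theta\in C^\infty_c(-1,0)$. All convolutions are in the space variable.

\smallskip
\emph{Step 1: a regularized coordinate.} Let $Y^\ep:=\theta_\ep*Y$. Up to a term independent of $t$, $Y^\ep(x,t)$ equals $\langle u(\cdot,t),\Theta_\ep(x-\cdot)\rangle$, where $\Theta_\ep(z):=\int_{-\infty}^z\theta_\ep$. Since $u$ has finite mass and $\varphi(u_r)\in L^1(S)$, a cut-off allows us to test \eqref{weak} with $\Theta_\ep(x-\cdot)\beta(t)$, $\beta\in C^1_c([0,T))$. For a.e.~$t$ and all $x$ we find
\[
Y^\ep(x,t)=(\theta_\ep*Y_0)(x)-\int_0^t(\theta_\ep*\varphi(u_r))(x,\sigma)\,d\sigma .
\]
We identify $Y^\ep$ with the right-hand side, which is Lipschitz on $\overline S$. Then
\begin{equation}\label{dY}
Y^\ep_x=1+\theta_\ep*u_r+\theta_\ep*u_s,\qquad Y^\ep_t=-\theta_\ep*\varphi(u_r)\qquad\text{a.e.~in }S .
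\end{equation}
Moreover $Y^\ep-x$ is bounded uniformly in $\ep\le1$, and $Y^\ep\to Y$ a.e.~in $S$ and $Y^\ep(\cdot,0)\to Y_0$ a.e.~in $\R$ as $\ep\to0$.

\smallskip
\emph{Step 2: transformation of the entropy inequality.} Let $(E,F)$ be an entropy pair such that $E$ is bounded and $F=0$ on some half-line $[k,\infty)$. Since $C_E=C_F=0$, inequality \eqref{ent} involves only the bounded functions $E(u_r)$, $F(u_r)$, $E(u_{0r})$. It therefore extends to Lipschitz test functions. Take $\zeta=\psi(Y^\ep,t)$ with $0\le\psi\in C^1_c(\R\times[0,T))$. By \eqref{dY},
\begin{multline}\label{eps}
\iint_S\Big\{E(u_r)\,\psi_t(Y^\ep,t)+\big[F(u_r)(1+\theta_\ep*u_r)-E(u_r)\,\theta_\ep*\varphi(u_r)\big]\psi_y(Y^\ep,t)\Big\}\,dxdt\\
+\int_\R E(u_{0r})\,\psi(Y^\ep(x,0),0)\,dx\ \ge\ -\|\psi_y\|_\infty R_\ep,
\end{multline}
where
\[
R_\ep:=\iint_S|F(u_r)|\,(\theta_\ep*u_s)\,dxdt=\int_0^T\!\!\int_\R\bigg[\int_0^\ep|F(u_r(\xi+z,t))|\,\theta_\ep(z)\,dz\bigg]u_s(d\xi,t)\,dt .
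\]
The last bracket is at most $\sup|F|$. By $(B_+)$, for a.e.~$t$ and every $\xi\in\supp u_s(\cdot,t)$ it vanishes once $\ep$ is small. Hence $R_\ep\to0$ by dominated convergence.

On the left of \eqref{eps}, the integrands are supported in a fixed compact set, and $\theta_\ep*u_r\to u_r$ and $\theta_\ep*\varphi(u_r)\to\varphi(u_r)$ in $L^1(S)$. Setting $G(u):=(1+u)F(u)-\varphi(u)E(u)$, we obtain in the limit
\[
\iint_S\big\{E(u_r)\,\psi_t(Y,t)+G(u_r)\,\psi_y(Y,t)\big\}\,dxdt+\int_\R E(u_{0r})\,\psi(Y_0,0)\,dx\ge0 .
\]
Since $C_E=C_G=0$, formula \eqref{f2} turns this into
\begin{equation}\label{lag}
\iint_S\big\{\hat E(w)\,\psi_t+\hat G(w)\,\psi_y\big\}\,dydt+\int_\R\hat E(w_0)\,\psi(y,0)\,dy\ge0 .
\end{equation}

\smallskip
\emph{Step 3: choice of the entropies.} For $(E,F)=(\pm1,0)$ we have $\hat E(s)=\pm(1-s)$ and $\hat G(s)=\mp g(s)$. Thus $w$ is a weak solution of $(Q)$ with datum $w_0$. In particular \eqref{kru} holds for $\kappa=1$.

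For $\kappa=k/(1+k)\in[0,1)$ take $E(u)=(k-u)^+$ and $F(u)=\chi_{\{u<k\}}[\varphi(k)-\varphi(u)]$. Then $\hat E$ and $\hat G$ vanish on $[\kappa,1]$. For $s=u/(1+u)<\kappa$, using $\varphi(u)=(1+u)g(s)$ and $\varphi(k)=(1+k)g(\kappa)$, we get
\begin{gather*}
\hat E(s)=\frac{k-u}{1+u}=(1+k)(\kappa-s),\\
\hat G(s)=\varphi(k)-\varphi(u)-(k-u)g(s)=(1+k)[g(\kappa)-g(s)].
\end{gather*}
So \eqref{lag}, divided by $1+k$, is the entropy inequality for $(\kappa-w)^+$. Since $|w-\kappa|=2(\kappa-w)^++(w-\kappa)$, adding twice this inequality to the weak formulation gives \eqref{kru}.
\end{proof}

\section{Existence: Proof}\label{sex}

\begin{proof}[Proof of Theorem \ref{exi}]
Each $u_n$ is an entropy solution without singular part, so Proposition \ref{transfer} applies to it. Set $w_n(\cdot,t):=w_{u_n(\cdot,t)}$. By Theorem \ref{contr}, for a.e.~$t$ and all $n,m$,
\[
\|w_n(\cdot,t)-w_m(\cdot,t)\|_{L^1(\R)}\le\|w_{u_{0n}}-w_{u_{0m}}\|_{L^1(\R)} .
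\]
By Lemma \ref{cont}-$(ii)$, $\{w_n(\cdot,t)\}$ is a Cauchy sequence in $\mathcal W$. By Lemma \ref{dict} there is $u(\cdot,t)\in\M$, with mass at most $\|u_0\|$, such that
\begin{equation}\label{wconv}
w_n(\cdot,t)\to w_{u(\cdot,t)}\quad\text{in }L^1(\R).
\end{equation}
Lemma \ref{cont} now gives \eqref{conv}, and also $h(u_{0n})\wst h(u_0)$ for all $h\in\HH$.

Taking $h(u)=u$ shows that $t\mapsto u(\cdot,t)$ is weakly* measurable and that $u_n\wst u$ in $S$. Since $|h(u)|\le C(1+u)$ for each $h\in\HH$, dominated convergence in $t$ lets us pass to the limit in \eqref{weak} and \eqref{ent}. Thus $u$ is an entropy solution. It does not depend on $\{u_{0n}\}$, because two sequences satisfying \eqref{data} can be interlaced.

Finally, apply \eqref{conv} to the bounded functions $h(u)=u/(1+u)$ and $h^2$. This shows that $h(u_n)\to h(u_r)$ in $L^2$ on bounded subsets of $S$, so $u_n\to u_r$ locally in measure.
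\end{proof}

\section{Regularity: Proofs}\label{sreg}

\begin{proof}[Proof of Theorem \ref{reg}]
In $(i)$ and $(ii)$ we may assume that $\varphi''<0$, since $x\mapsto-x$ changes the sign of the flux and exchanges $(B_+)$ with $(B_-)$. Then $\varphi'$ is positive and decreases to $C_\varphi=0$, and $\gamma=\int_0^\infty\varphi'$. Fix $t$ at which \eqref{conv} holds and Theorem \ref{ole} applies to every $u_n$. If $u_n(\cdot,t)>k$ on a set of positive measure, that set contains a point $x_1$ such that
\begin{equation}\label{fan}
t\varphi'(u_n(x,t))<t\varphi'(k)+x-x_1\quad\text{for a.e. }x>x_1 .
\end{equation}

$(i)$ Let $x_0\in\supp u_s(\cdot,t)$ and $k,\delta>0$. For infinitely many $n$ we have $u_n(\cdot,t)>k$ on a subset of $(x_0-\delta,x_0+\delta)$ of positive measure. Otherwise, by \eqref{conv}, $u(\cdot,t)\le k\,dx$ in this interval, which is impossible. For these $n$, \eqref{fan} gives
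\[
t\varphi'(u_n(x,t))\le t\varphi'(k)+x-x_0+\delta\quad\text{for a.e. }x>x_0+\delta .
\]
By \eqref{conv} with $h=\varphi'$, the same inequality holds for $u_r$. Letting $\delta\to0$ and $k\to\infty$ we obtain $t\varphi'(u_r(x,t))\le x-x_0$ for a.e.~$x>x_0$. This implies $(B_+)$.

$(ii)$ Suppose that $u_n(\cdot,t)>k$ on a set of positive measure. By \eqref{fan}, for $0<s<k$ we have $u_n(\cdot,t)>s$ a.e.~in an interval of length $t[\varphi'(s)-\varphi'(k)]$. Hence
\[
\|u_0\|\ge\int_\R u_n(x,t)\,dx\ge t\int_0^k[\varphi'(s)-\varphi'(k)]\,ds .
\]
The right-hand side increases to $t\gamma$ as $k\to\infty$. So if $t\gamma>\|u_0\|$, there is $k$ such that $u_n(\cdot,t)\le k$ a.e.~for all $n$. Then $u(\cdot,t)\le k\,dx$.

$(iii)$ Let $\rho_j(x):=(1-j|x-x_0|)^+$. By \eqref{weak}, for a.e.~$t$ and all $j\in\mathbb N$,
\[
\langle u(\cdot,t),\rho_j\rangle-\langle u_0,\rho_j\rangle=\int_0^t\!\!\int_\R\varphi(u_r)\,\rho_j'\,dxd\sigma\ge-\omega t .
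\]
Letting $j\to\infty$ gives $u(\cdot,t)(\{x_0\})\ge u_0(\{x_0\})-\omega t$, and the claim follows.
\end{proof}

\section{Uniqueness: Proof}\label{sun}

\begin{proof}[Proof of Theorem \ref{uni}]
Let $v$ be an entropy solution which satisfies $(B_+)$ or $(B_-)$. By Proposition \ref{transfer}, Theorem \ref{contr} and Lemma \ref{cont}-$(ii)$, for a.e.~$t$
\[
\|w_{v(\cdot,t)}-w_n(\cdot,t)\|_{L^1(\R)}\le\|w_{u_0}-w_{u_{0n}}\|_{L^1(\R)}\to0 .
\]
By \eqref{wconv} and Lemma \ref{dict}, $v$ is the constructed solution. Under $(H_2)$, $\varphi'-C_\varphi$ and $\varphi''$ have opposite signs, so the remaining assertions follow from Theorems \ref{exi} and \ref{reg}-$(i)$.
\end{proof}

\end{document}
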